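\documentclass[a4paper,aps,tightenlines,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb,enumerate}
\begin{document}

\title{Maximum power of quantum heat engines with relativistically moving thermal baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum power of a quantum heat engine that couples to moving scalar baths through spherically symmetric Unruh--DeWitt interactions. We optimize over the working medium, the cycle, the size of the engine and the coupling strength, with no Markov approximation and no expansion in temperature. For a hot bath of velocity $u$ and a cold bath at rest, the maximum power is $\frac{\pi}{24}[(2-\sigma^2)T_h^2-2\sigma T_hT_c+T_c^2]$, where the explicit function $\sigma(u)$ decreases strictly from $1$ to $0$. For linear oscillator engines it is $\frac{\pi}{24}[T_h^2-2\sigma T_hT_c+T_c^2]$, and it is approached by multi-stroke Otto cycles. In both cases the power and the efficiency at maximum power increase strictly with the velocity, at all temperatures. This reverses the trend found for a single Otto cycle at high temperature. For unrestricted working media, a moving bath is equivalent to a bath at rest of temperature $\sigma T$ together with a pure source of work.
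\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}

This paper asks how much power a quantum heat engine (QHE) can deliver when its baths move, and whether the motion raises or lowers that limit.

A detector moving through black-body radiation sees a spectrum that is not Planckian. This was computed by Costa and Matsas \cite{CoMa}, and it underlies the argument that temperature has no universal transformation law \cite{LaMa}. Papadatos and Anastopoulos derived the associated master equation \cite{PaAn}. Papadatos then applied it to the Otto cycle of a qubit or an oscillator with a moving hot bath \cite{Pap}. He maximized the work per cycle over one frequency, using the high-temperature form of the hot spectrum. He found that the work and the efficiency at maximum power fall with the velocity, and he argued that no effective temperature reproduces them.

Later studies showed that the sign of the effect depends on the machine. Kollas and Moustos solved an Otto cycle with instantaneous interactions \cite{KoMo}. Moustos and Abah found that a two-qubit engine gains from a moving cold bath at high temperature and from a moving hot bath at low temperature \cite{MoAb}. Its efficiency at maximum power can then exceed the Carnot value. Pandit {\em et al.} obtained efficiencies above Carnot for a three-level maser, and reported that a moving hot bath favours refrigeration \cite{Pandit}. Related results cover oscillators \cite{Shag}, circular motion \cite{Parry} and work stored from a single bath \cite{Shastri}. Each of these works treats a particular working medium or cycle. To our knowledge, the best possible power has not been determined.

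For baths at rest, limits of this kind come from balancing the energy and entropy carried by radiation \cite{LaTo,Giteau}. The currents of a single channel were bounded by Pendry \cite{Pendry,BlVi}, and Whitney derived power bounds for fermionic scattering engines \cite{Whitney}. We follow this line of thought, and we do not claim the case $u=0$ as new. We also use two known ideas on work extraction. Collective operations on many systems are limited only by entropy \cite{AlFa}, while the best Gaussian operation sorts the mode occupations \cite{BFH,HBI,Quintela}.

\subsection{Analysis and results}

We keep the baths of Ref.~\cite{Pap} and the monopole form of its coupling, and we treat the dynamics exactly. The working medium is either an arbitrary multilevel system or an arbitrary linear network of oscillators. As in Refs.~\cite{Pap,MoAb}, the velocities are prescribed, and the cost of maintaining them is not subtracted from the output.

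We prove the following.
\begin{enumerate}[(i)]
\item The energy current that a bath sends to the engine does not depend on its velocity. The entropy current is multiplied by a factor $\sigma(u)$ that decreases strictly from $1$ to $0$.
\item Every run of an engine obeys the inequality (\ref{master}), at any coupling strength and for any duration.
\item The resulting limit (\ref{region}) on the heat currents is sharp for both kinds of medium. It gives the maximum power and the whole trade-off between power and efficiency.
\item With the cold bath at rest, the maximum power and the efficiency at maximum power increase strictly with the velocity of the hot bath. For multilevel media this efficiency passes the Carnot value at a unique velocity, for every $T_h>T_c>0$.
\item Oscillator Otto engines are optimal at rest. When the hot bath moves, they fall short of the optimum by exactly $\frac{\pi}{24}(1-\sigma^2)T_h^2$.
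\item For multilevel media, a moving bath acts as a bath at rest of temperature $\sigma T$ plus a work source of power $\frac{\pi}{12}(1-\sigma^2)T^2$.
\end{enumerate}
The upper bounds hold for engines of every radius. The engines that approach them have growing radius, and we do not prove sharpness at a fixed radius.

In Sec.~\ref{system} we define the model and analyse the moving bath. In Sec.~\ref{engine} we derive the bound and construct the optimal engines. Sec.~\ref{temperature} concerns the effective temperature, and Sec.~\ref{conclusions} concludes.

\section{Description of the system}
\label{system}

\subsection{Baths and coupling}

We set $\hbar=c=k_B=1$ and work in the rest frame of the engine. The baths are $m$ independent massless scalar fields. Field $a$ is in a Gibbs state of temperature $T_a>0$ in a frame that moves with speed $u_a=\tanh\alpha_a$. We drop the index $a$ when discussing one bath.

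The spherically symmetric part $\phi_0$ of a free field is described by a current $J(s)$ on a line. With $J(f)=\int f(s)J(s)ds$,
\begin{equation}
\phi_0(t,r)=\frac{1}{\sqrt{8\pi}\,r}\int_{-r}^{r}J(t+s)ds,\qquad
[J(f),J(g)]=i\int fg'ds,\qquad H=\frac12\int :\!J^2\!:ds .
\label{current}
\end{equation}
The state of $J$ is stationary and Gaussian with zero mean. Writing $\tilde f(\omega)=\int f(s)e^{i\omega s}ds$, we have
\begin{equation}
\langle J(f)^\dagger J(f)\rangle=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,
\big[\,|\omega|N(|\omega|)+\max(\omega,0)\big]\,|\tilde f(\omega)|^2 .
\label{twopoint}
\end{equation}
The occupation number $N$ is the angular average of the Doppler-shifted Planck function $n(x)=(e^x-1)^{-1}$ \cite{CoMa,PaAn},
\begin{equation}
N(\omega)=\frac{1}{2\sinh\alpha}\int_{-\alpha}^{\alpha}e^y\,n(e^y\omega/T)\,dy
=\frac{T}{2\omega\sinh\alpha}\ln\frac{1-e^{-\omega e^{\alpha}/T}}{1-e^{-\omega e^{-\alpha}/T}} .
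\label{N}
\end{equation}

An engine of radius $R$ couples to operators $\int (F_1\phi+F_2\dot\phi)\,d^3x$, where $F_1,F_2$ are smooth, spherically symmetric and supported in $r<R$. By Eq.~(\ref{current}), such an operator at time $t$ equals $J(g)$, with
\[
g(t+s)=\sqrt{2\pi}\Big[\int_{|s|}^{R}rF_1(r)dr+sF_2(|s|)\Big].
\]
Separating even and odd parts shows that every real $g\in C_c^\infty(t-R,t+R)$ arises in this way. In the interaction picture of the fields, the Hamiltonian is therefore
\begin{equation}
H_S(t)+\sum_{a,\mu}A_{a\mu}(t)\otimes J_a(g_{a\mu,t}),\qquad g_{a\mu,t}\in C_c^\infty(t-R,t+R).
\label{ham}
\end{equation}
The sum is finite, and all its ingredients are piecewise continuous in $t$. Any smooth spherical smearing of the point detector of Ref.~\cite{Pap}, however narrow, has this form.

\subsection{Working media, heat and work}

We consider two classes of working media.
\begin{itemize}
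\item Class F: a system of any finite dimension, with arbitrary Hermitian $H_S(t)$ and $A_{a\mu}(t)$.
\item Class O: finitely many oscillators with finite second moments. Here $H_S(t)$ is at most quadratic, and $A_{a\mu}(t)$ is linear in positions and momenta.
\end{itemize}
The qubit and oscillator engines of Ref.~\cite{Pap} are weak-coupling limits within F and O, respectively.

A {\em run} starts with the medium uncorrelated with the baths, and the coupling vanishes outside $0\le t\le\tau$. A run may contain many cycles. The heat $Q_a$ is the energy lost by field $a$. Since $i[H,J(g)]=-J(g')$, the heats and the work output are
\begin{equation}
Q_a=-\sum_\mu\int_0^\tau\big\langle A_{a\mu}(t)J_a(g'_{a\mu,t})\big\rangle_t\,dt,\qquad W=\sum_aQ_a-\Delta E_S ,
\label{heat}
\end{equation}
where $\Delta E_S$ is the energy change of the medium. The cost of switching the coupling is included in $W$.

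We shall need a {\em continuity property}. Consider a sequence of Gaussian baths for which the two-point functions of the operators $J(g_t)$ and $J(g_t')$ converge uniformly in the time arguments. Then the heats converge, and so do the final state of the medium in class F and its final second moments in class O.

In class F, Wick's theorem bounds the $k$th term of the Dyson series of these quantities by $C^{k+1}\sqrt{(k+1)!}/k!$. The series therefore converge uniformly at any coupling. In class O, the Heisenberg equations are linear Volterra equations with the field commutator as kernel, and their iteration converges uniformly. This proves the property.

We call heat currents $(q_a)$ {\em sustainable} if $Q_a/\tau\to q_a$ along a sequence of runs with $\tau\to\infty$ and $R/\tau\to0$, in which the medium is not consumed. The last condition means that $\Delta E_S=o(\tau)$ and that
\begin{itemize}
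\item in class F, the change $\Delta S$ of the von Neumann entropy of the medium is $o(\tau)$;
\item in class O, the final mean occupations $n_j$ of the oscillators satisfy $\sum_j(1+n_j)=o(\tau)$.
\end{itemize}
These conditions hold for any fixed engine that runs indefinitely with bounded energy and, in class O, bounded second moments. The power is $P=\sum_aq_a$. A diagonal argument shows that limits of sustainable currents are sustainable.

\subsection{Energy and entropy of a moving bath}
\label{bath}

Integrating the first form of Eq.~(\ref{N}) gives the incoming energy current,
\begin{equation}
\int_0^\infty\frac{d\omega}{2\pi}\,\omega N(\omega)=\frac{\pi T^2}{12}\,\frac{1}{2\sinh\alpha}\int_{-\alpha}^{\alpha}e^{-y}dy=\frac{\pi T^2}{12}.
\label{sumrule}
\end{equation}
It does not depend on the velocity. This expresses the Lorentz invariance of $\langle:\!\phi^2\!:\rangle=T^2/12$, the local thermometer of Ref.~\cite{BOR}.

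A thermal mode of occupation $\nu$ has entropy $G_0(\nu)=(1+\nu)\ln(1+\nu)-\nu\ln\nu$, with derivative $\Gamma_0(\nu)=\ln(1+1/\nu)$. We define $\sigma(u)$ through the incoming entropy current,
\begin{equation}
\int_0^\infty\frac{d\omega}{2\pi}\,G_0\big(N(\omega)\big)=\frac{\pi}{6}\,\sigma(u)\,T .
\label{sigma}
\end{equation}
By scaling, $\sigma$ is independent of $T$, and $\sigma(0)=1$.

Let $\Omega(\nu)$ be the inverse of the decreasing function $N(\omega)$, and introduce the scalar product $(f,g)=\frac{3}{\pi^2}\int_0^\infty fg\,d\nu$. Exchanging the order of integration turns Eqs.~(\ref{sumrule}) and (\ref{sigma}) into
\begin{equation}
\|\Omega\|=T,\qquad(\Omega,\Gamma_0)=\sigma T,\qquad\|\Gamma_0\|=1 .
\label{geometry}
\end{equation}
A bath at rest has $\Omega=T\Gamma_0$. Motion rotates this vector without changing its length.

We now prove that {\em $\sigma$ decreases strictly with $u$}. Set $T=1$, write $x$ for the frequency, and take $\alpha>0$.

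{\em Step 1: the function $\beta(x)=\Gamma_0(N(x))/x$ is strictly decreasing.} By Eq.~(\ref{N}), $N(x)=\mathbb E\,n(xe^y)$, where $y$ has probability density $e^y/(2\sinh\alpha)$ on $[-\alpha,\alpha]$. Such mixtures of black bodies are familiar in cosmology \cite{ZIS}. Put $\Psi(\nu)=\nu(1+\nu)\Gamma_0(\nu)$. Then $xn'(x)=-\Psi(n(x))$ and $\Psi''=2(\Gamma_0-\sinh\Gamma_0)<0$. Jensen's inequality gives
\[
x^2\beta'(x)=\frac{\mathbb E\,\Psi\big(n(xe^y)\big)-\Psi(N)}{N(1+N)}<0 .
\]

{\em Step 2: $\partial_\alpha N$ changes sign once, from negative to positive.} Put $z=\ln x$ and $F(z)=xn(x)$, so that $xN=\int_{-\alpha}^\alpha F(z+y)dy/(2\sinh\alpha)$. We differentiate in $\alpha$ and integrate by parts twice, obtaining
\begin{equation}
x\,\partial_\alpha N=\frac{I(z)}{2\sinh^2\alpha},\qquad I(z)=\int\psi(y-z)M(y)dy .
\end{equation}
Here $\psi(y)=\max(\cosh\alpha-\cosh y,0)$, and
\[
M(z)=F''-F=x^2n(1+n)\big[x\coth(x/2)-3\big].
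\]
The function $x\coth(x/2)$ increases from $2$ to $\infty$. Hence $M$ is negative below some point $z_1$ and positive above it. It follows that $I<0$ for $z\le z_1-\alpha$ and $I>0$ for $z\ge z_1+\alpha$.

Between these points we use the variation-diminishing argument \cite{Karlin}. Since $\psi$ is log-concave, the ratio $\psi(y-z)/\psi(z_1-z)$ is nondecreasing in $z$ for $y>z_1$ and nonincreasing for $y<z_1$. So $I(z)/\psi(z_1-z)$ is nondecreasing. Thus there is an $x_0$ such that $\partial_\alpha N\le0$ for $x<x_0$ and $\partial_\alpha N\ge0$ for $x>x_0$.

{\em Step 3.} Eq.~(\ref{sumrule}) implies $\int x\,\partial_\alpha N\,dx=0$. Therefore
\begin{equation}
\frac{d\sigma}{d\alpha}=\frac{3}{\pi^2}\int_0^\infty\big[\beta(x)-\beta(x_0)\big]\,x\,\partial_\alpha N\,dx<0 .
\label{monotone}
\end{equation}
Differentiation under the integral is allowed, because the integrand is bounded near $x=0$ and decays exponentially, locally uniformly in $\alpha$.

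Next, {\em $\sigma\to0$ as $u\to1$}. From $F\le1$ we get $\Omega(\nu)\le\alpha/(\nu\sinh\alpha)$. The part of $(\Omega,\Gamma_0)$ that comes from $\nu>\nu_0$ therefore tends to zero. The remaining part is at most $\|\Gamma_0\mathbf 1_{\nu<\nu_0}\|$, which is arbitrarily small for small $\nu_0$.

For small velocities, $N-n=\alpha^2M/(6x)+O(\alpha^4)$. In the expansion of Eq.~(\ref{sigma}), the term linear in $N-n$ vanishes by Eq.~(\ref{sumrule}). The quadratic term gives
\begin{equation}
1-\sigma=\frac{\alpha^4}{24\pi^2}\int_0^\infty x^2w\big[x\coth(x/2)-3\big]^2dx+O(\alpha^6)=\frac{4\pi^2-15}{1080}\,u^4+O(u^6),
\end{equation}
where $w=n(1+n)=-n'$. The integral is evaluated by parts, using $w\coth(x/2)=n''$ and $w\coth^2(x/2)=(w-2n''')/3$.

Step 2 explains the trend found in Ref.~\cite{Pap}. The high-temperature limit samples only frequencies below $x_0$, which the motion depletes. By Eq.~(\ref{sumrule}), the energy lost there reappears above $x_0$.

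\section{Quantum heat engine at maximum power}
\label{engine}

For the two classes of media we define
\begin{equation}
\Theta_F=\sum_a\sigma(u_a)T_a,\qquad\Theta_O=\Big\|\sum_a\Omega_a\Big\| .
\end{equation}
By Eq.~(\ref{geometry}), $\Theta_F\le\Theta_O\le\sum_aT_a$. We write $\Theta$ for the value that belongs to the class under discussion.

Our main result is the following. {\em All sustainable currents have the form
\begin{equation}
q_a=\frac{\pi}{12}\big(T_a^2-T_a'^2\big),\qquad T_a'\ge0,\qquad\sum_aT_a'\ge\Theta .
\label{region}
\end{equation}
In class F all such currents are sustainable. In class O all those with $\sum_aT_a'=\Theta_O$ are sustainable.}

The number $T_a'$ is the temperature that corresponds to the energy current returned to bath $a$.

\subsection{Upper bound}

In class F we set $\Gamma=\Gamma_0$, and in class O we set $\Gamma=\sum_a\Omega_a/\Theta_O$. In both cases $\Gamma$ is positive and decreasing, with $\|\Gamma\|=1$ and $\sum_a(\Omega_a,\Gamma)=\Theta$. The function $G(\nu)=\int_0^\nu\Gamma$ is increasing and concave. For a given run, let $\Delta=\Delta S$ in class F and $\Delta=\sum_jG(n_j)$ in class O.

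We claim that, for all numbers $\theta_a>0$,
\begin{equation}
\sum_a\frac{Q_a}{\theta_a}\le\Delta+\frac{\pi}{12}(\tau+2R)\Big[\sum_a\Big(\frac{T_a^2}{\theta_a}+\theta_a\Big)-2\Theta\Big].
\label{master}
\end{equation}
For class F, baths at rest and $\theta_a=T_a$, this is the Clausius inequality.

The total entropy of a bath is infinite, so we cannot balance it directly. Instead, we run many copies of the engine on a ring. Set $\tau_+=\tau+2R$ and $L=K\tau_+$, with $K$ an integer. Replace each current by
\[
J^L(s)=\sum_{k\ge1}\sqrt{\omega_k/L}\,\big(d_ke^{-i\omega_ks}+d_k^\dagger e^{i\omega_ks}\big),\qquad\omega_k=2\pi k/L,
\]
where the modes $d_k$ are independent and thermal, with mean occupations $N_{ak}=N_a(\omega_k)$. The commutator of $J^L$ is the periodic extension of that in Eq.~(\ref{current}). Its two-point function is a Riemann sum for Eq.~(\ref{twopoint}).

Attach $K$ independent copies of the engine, and let copy $j$ perform the run during $[j\tau_+,j\tau_++\tau]$, for $j=0,\dots,K-1$. The test functions of different copies have disjoint supports modulo $L$, so their operators commute. Each copy therefore behaves as if it were alone. By stationarity, all copies have the same heats $Q_a^L$ and the same value $\Delta^L$. By the continuity property, $Q_a^L\to Q_a$ and $\Delta^L\to\Delta$ as $K\to\infty$.

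Let $n'_{ak}$ be the final mean occupations on the ring. They satisfy
\begin{equation}
\sum_{a,k}G(n'_{ak})+K\Delta^L\ge\sum_{a,k}G(N_{ak}).
\label{secondlaw}
\end{equation}
To prove this we keep finitely many modes $k\le k_{\max}$. The cutoff is removed at fixed $K$ in Eq.~(\ref{ring}) below, again by the continuity property.

In class F, the total entropy is conserved, and the initial state is a product. The final entropy is subadditive, and a mode of mean occupation $\nu$ has entropy at most $G_0(\nu)$. This gives Eq.~(\ref{secondlaw}).

In class O, the evolution is symplectic, up to a displacement that can only add to the occupations. Write the symplectic eigenvalues of the initial covariance matrix as $\nu_j+\frac12$. The $\nu_j$ consist of the $N_{ak}$ and of nonnegative numbers that belong to the engines. We use the following theorem \cite{Hiroshima,BhJa}: after any symplectic transformation, the occupations of any $p$ modes sum to at least the sum of the $p$ smallest $\nu_j$. This weak majorization implies that the sum of $G$ over all final occupations is at least $\sum_jG(\nu_j)$, for every increasing concave $G$ \cite{MOA}. Dropping the initial terms of the engines gives Eq.~(\ref{secondlaw}).

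Now define
\[
G^*(y)=\sup_{\nu\ge0}\,[G(\nu)-y\nu]=\int_0^\infty\max\big(\Gamma(\nu)-y,0\big)d\nu .
\]
We have $KQ_a^L=\sum_k\omega_k(N_{ak}-n'_{ak})$ and $-\omega_kn'_{ak}/\theta_a\le G^*(\omega_k/\theta_a)-G(n'_{ak})$. Together with Eq.~(\ref{secondlaw}), these give
\begin{equation}
\sum_a\frac{Q_a^L}{\theta_a}\le\Delta^L+\frac1K\sum_{a,k}\Big[\frac{\omega_kN_{ak}}{\theta_a}+G^*\Big(\frac{\omega_k}{\theta_a}\Big)-G(N_{ak})\Big].
\label{ring}
\end{equation}
Each of the three terms in the bracket is monotone and integrable in $\omega$. Hence $K^{-1}\sum_k$ tends to $\frac{\tau_+}{2\pi}\int_0^\infty d\omega$. The three integrals are
\[
\int\omega N_a\,d\omega=\frac{\pi^2}{6}T_a^2,\qquad
\int G^*(\omega/\theta_a)\,d\omega=\frac{\pi^2}{6}\theta_a,\qquad
\int G(N_a)\,d\omega=\frac{\pi^2}{3}(\Omega_a,\Gamma).
\]
Taking $K\to\infty$ proves Eq.~(\ref{master}).

For sustainable currents $\Delta/\tau\to0$. In class O this follows from $G(\nu)\le G(1)(1+\nu)$. Putting $X_a=T_a^2-12q_a/\pi$, Eq.~(\ref{master}) becomes
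\[
\sum_a(X_a/\theta_a+\theta_a)\ge2\Theta\quad\mbox{for all }\theta_a>0.
\]
The limit $\theta_a\to0$ forces $X_a\ge0$. The infimum over the $\theta_a$ then gives Eq.~(\ref{region}), with $T_a'=\sqrt{X_a}$.

\subsection{A cycle acting on wave packets}
\label{packets}

To show sharpness, we first construct a cycle that acts on nearly all the modes arriving in a frequency band $B=[\omega_-,\omega_+]$, with $\omega_->0$.

Fix $\delta>0$ and a smooth real function $\chi_0$, supported in $(0,1+\delta)$, with $\sum_{j\in\mathbb Z}\chi_0(x+j)^2=1$. Such windows are standard in local Fourier analysis \cite{Wick}. Put $\chi(s)=\chi_0(s/\ell)$. Every $\ell$-periodic function $p$ then satisfies
\begin{equation}
\int\chi^2p\,ds=\int_0^\ell p\,ds,\qquad\int\chi\chi'p\,ds=0 .
\label{window}
\end{equation}
For each bath and each $\omega_k=2\pi k/\ell$ in $B$, define the packet
\begin{equation}
b_k=J(f_k),\qquad f_k(s)=\frac{\chi(s)e^{i\omega_ks}}{\sqrt{\omega_k\ell}},
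\end{equation}
and let $h=\sum_k\omega_kb_k^\dagger b_k$. Eqs.~(\ref{current}) and (\ref{window}) give exactly $[b_k,b_{k'}^\dagger]=\delta_{kk'}$ and $[b_k,b_{k'}]=0$. There are $O(\ell)$ packets. Below, $O(\cdot)$ and $o(\cdot)$ refer to $\ell\to\infty$ at fixed $B$ and $\delta$.

The function $|\tilde f_k|^2$ concentrates at $-\omega_k$. Hence Eq.~(\ref{twopoint}) gives $\langle b_k^\dagger b_k\rangle=N(\omega_k)+o(1)$, uniformly in $k$.

Eq.~(\ref{twopoint}) is also bounded by a constant times $\|f\|_*^2=\int(|f|^2+|f'|^2)ds$. By Eq.~(\ref{window}) and $\chi'=O(1/\ell)$,
\begin{equation}
\Big\|\sum_k(x_kf_k+y_k\bar f_k)\Big\|_*^2\le C\sum_k\big(|x_k|^2+|y_k|^2\big),
\label{frame}
\end{equation}
with $C$ independent of $\ell$. The covariance matrix of the packets is thus bounded in operator norm. By Wick's theorem, any sum $\sum_k\lambda_kb_k^\dagger b_k$ with bounded coefficients has variance $O(\ell)$.

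Take both the cycle time and the radius $R$ equal to $(1+\delta)\ell$. The packets can then be addressed throughout the cycle by couplings of the form (\ref{ham}). The medium contains one oscillator $c_k$ for each packet, initially in its ground state. The cycle has three strokes.
\begin{enumerate}[(i)]
\item The coupling generates $\exp[\frac{\pi}{2}\sum(c_k^\dagger b_k-b_k^\dagger c_k)]$, which exchanges each packet with its oscillator.
\item The coupling is off, and $H_S(t)$ generates a unitary $U$ on the oscillators.
\item The exchange is undone.
\end{enumerate}
We take $H_S=0$ outside the second stroke. The net effect is $U$ acting on the packets, and the medium returns exactly to its initial state. Successive cycles use translated windows with disjoint supports, so every cycle draws the same heats.

Suppose that the mean total number of quanta in the packets after $U$ is $O(\ell)$. We show that the heat per cycle is
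\begin{equation}
Q_a=\langle h_a\rangle-\langle U^\dagger h_aU\rangle+O(1).
\label{cycleheat}
\end{equation}
Define the $\ell$-periodic operator $X(s)=\sum_k(ib_ke^{-i\omega_ks}+{\rm h.c.})/\sqrt{\omega_k\ell}$, and put
\[
J_\parallel=(\chi X)'=\sum_k(v_kb_k+\bar v_kb_k^\dagger),\qquad v_k=i\bar f_k',\qquad J_\perp=J-J_\parallel .
\]
Since $[J(s),b_k^\dagger]=v_k(s)$, the current $J_\perp$ commutes with all $b_k$ and $b_k^\dagger$. The part of $H$ that can change is therefore $\frac12\int J_\parallel^2+\int J_\parallel J_\perp$.

For the first term, Eq.~(\ref{window}) gives
\[
\frac12\int J_\parallel^2\,ds=h+{\rm const}+\frac12\int\chi'^2X^2ds .
\]
The last integral is positive and at most $C\ell^{-2}\sum_k(2b_k^\dagger b_k+1)/\omega_k$. Its mean is $O(1/\ell)$, both before and after $U$.

For the second term, write $v_k=\omega_k\bar f_k+w_k$, where $w_k=i\chi'e^{-i\omega_ks}/\sqrt{\omega_k\ell}$ has $\|w_k\|_*=O(1/\ell)$. Since $J_\perp(\bar f_k)=0$,
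\[
\int J_\parallel J_\perp\,ds=\sum_kb_kJ_\perp(w_k)+{\rm h.c.}
\]
Moreover, $J_\perp(w)=J(w^\perp)$, with $w^\perp=w-\sum_k(f_k\int v_kw+\bar f_k\int\bar v_kw)$. Eq.~(\ref{frame}) and its adjoint bound give $\|w^\perp\|_*\le C'\|w\|_*$. So the second moments of $J_\perp(w_k)$ are $O(\ell^{-2})$, and $U$ does not change them. By the Cauchy--Schwarz inequality, the mean of the second term is $O(1)$ before and after $U$. This proves Eq.~(\ref{cycleheat}).

\subsection{Multilevel system}

Fix $T_a'>0$ with $\sum_aT_a'>\Theta_F$. We choose $U$ by the typical-set method that underlies Ref.~\cite{AlFa}. Define
\[
s_{\rm in}=\sum_a\int_B\frac{d\omega}{2\pi}G_0(N_a),\quad
s_{\rm out}=\sum_a\int_B\frac{d\omega}{2\pi}G_0\big(n(\omega/T_a')\big),\quad
e_a=\int_B\frac{d\omega}{2\pi}\,\omega\,n(\omega/T_a') .
\]
By Eq.~(\ref{sigma}), $s_{\rm out}>s_{\rm in}$ when $B$ is wide enough.

Let $\mathbf n$ label the joint Fock states of all packets, and let $p(\mathbf n)$ be the product of geometric distributions with means $N_a(\omega_k)$. For $\epsilon>0$, consider the finite sets
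\[
{\cal A}=\{\mathbf n:-\ln p(\mathbf n)\le\ell(s_{\rm in}+\epsilon)\},\qquad
{\cal B}=\{\mathbf n:|h_a(\mathbf n)-\ell e_a|\le\epsilon\ell\mbox{ for all }a\}.
\]
Normalization of $p$ gives $|{\cal A}|\le e^{\ell(s_{\rm in}+\epsilon)}$.

The function $-\ln p$ is affine in $\mathbf n$, with bounded coefficients. In the actual state of the packets it has mean $\ell s_{\rm in}+o(\ell)$ and variance $O(\ell)$. By Chebyshev's inequality, the complement of ${\cal A}$ has probability $O(1/\ell)$.

Now consider the Gibbs distribution proportional to $\exp(-\sum_ah_a/T_a')$. Under it, the probability of ${\cal B}$ tends to one. Each element of ${\cal B}$ has probability at most $\exp[-\ell(s_{\rm out}-\epsilon\sum_a1/T_a')+o(\ell)]$. Hence $|{\cal B}|\ge|{\cal A}|$ for small $\epsilon$ and large $\ell$.

Let $U$ be a permutation of ${\cal A}\cup{\cal B}$ that maps ${\cal A}$ into ${\cal B}$, extended by the identity on all other Fock states. On ${\cal A}\cup{\cal B}$ each $h_a$ is $O(\ell)$, and $\langle h_a^2\rangle=O(\ell^2)$. States outside ${\cal A}$ therefore contribute only $O(\sqrt\ell)$ to the final energy, and
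\[
|\langle U^\dagger h_aU\rangle-\ell e_a|\le\epsilon\ell+o(\ell).
\]
We insert this in Eq.~(\ref{cycleheat}) and divide by the cycle time. We let $\ell\to\infty$, then $\epsilon,\delta\to0$, and finally widen $B$ to $(0,\infty)$. By Eq.~(\ref{sumrule}), the currents tend to $\frac{\pi}{12}(T_a^2-T_a'^2)$.

It remains to make the medium finite. For a given run, truncate each $c_k$ to $D$ levels, with $D$ larger than every occupation in ${\cal A}\cup{\cal B}$. The exchanges conserve the number of quanta in each pair $(b_k,c_k)$. So the evolution is unchanged on the subspace where every packet of the run holds fewer than $D$ quanta.

In the Gaussian state of the packets, the complementary subspace contributes an amount exponentially small in $D$ to every fixed moment of the occupations. The truncated evolution changes each occupation by less than $D$. Consequently, as $D\to\infty$, the heats converge and $\Delta S\to0$.

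The currents above are thus sustainable in class F. The remaining points of Eq.~(\ref{region}) are limits of these.

\subsection{Harmonic oscillators}

Fix $T_a'>0$ with $\sum_aT_a'=\Theta_O$. List all packets in increasing order of $\omega_k/T_a'$. Let $U$ be the permutation of {\em modes} that puts their occupations $N_a(\omega_k)$ in decreasing order along this list. A quadratic Hamiltonian generates $U$, so the engine belongs to class O.

This is a collection of Otto cycles. Each cycle of the permutation can be performed by one oscillator that alternates exchanges with packets (isochores) and changes of its frequency (adiabats). A transposition of a hot and a cold packet lowers $h_h+h_c$ by $(\omega_h-\omega_c)[N_h(\omega_h)-N_c(\omega_c)]$ as $\ell\to\infty$. This is the work of the oscillator cycle of Ref.~\cite{Pap}.

Write $[\omega]_B$ for the point of $B$ nearest to $\omega$, and let $\ell\to\infty$. Before the permutation, the packets of bath $a$ with occupation above $\nu$ fill the frequencies from $\omega_-$ to $[\Omega_a(\nu)]_B$. After it, they fill the frequencies from $\omega_-$ to $\Omega_a'(\nu)=[T_a'\lambda(\nu)]_B$. Conservation of the number of such packets determines $\Omega_a'$ through
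\[
\sum_a\Omega_a'(\nu)=\sum_a[\Omega_a(\nu)]_B .
\]
It follows that
\begin{equation}
\frac{\langle U^\dagger h_aU\rangle}{\ell}\to\frac{1}{4\pi}\int_0^\infty\big[\Omega_a'(\nu)^2-\omega_-^2\big]d\nu .
\end{equation}

Now widen $B$. For each $\nu$, eventually $\Omega_a'(\nu)=T_a'\Gamma(\nu)$, because $\sum_aT_a'\Gamma=\sum_a\Omega_a$. The conservation condition also bounds the integrand by the integrable function $(\sum_b\Omega_b)^2$. By dominated convergence, the right-hand side tends to $\frac{\pi}{12}T_a'^2\|\Gamma\|^2=\frac{\pi}{12}T_a'^2$.

Eq.~(\ref{cycleheat}) with $\delta\to0$ then gives the required currents. Points with some $T_a'=0$ are limits of these. This completes the proof of the main result.

\subsection{Total work and efficiency at maximum power}

Under the constraint (\ref{region}), the power $\sum_aq_a$ has a unique maximum, at $T_a'=\Theta/m$. Thus
\begin{equation}
P_{\max}=\frac{\pi}{12}\Big(\sum_aT_a^2-\frac{\Theta^2}{m}\Big).
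\label{pmax}
\end{equation}
By Eq.~(\ref{monotone}), in class F this increases strictly with the speed of each bath. Choosing $\theta_a=\Theta/m$ in Eq.~(\ref{master}) bounds the total work of any finite run,
\begin{equation}
W+\Delta E_S-\frac{\Theta}{m}\Delta\le(\tau+2R)P_{\max}.
\end{equation}

We now turn to the setting of Ref.~\cite{Pap}: a hot bath of velocity $u$, and a cold bath at rest with $T_c<T_h$. Eq.~(\ref{geometry}) gives
\begin{equation}
\Theta_F=\sigma T_h+T_c,\qquad\Theta_O^2=T_h^2+2\sigma T_hT_c+T_c^2 .
\end{equation}
Both decrease strictly with $u$. The trade-off between the power and the efficiency $\eta=P/q_h$ is traced by $T_h'+T_c'=\Theta$ in Eq.~(\ref{region}). The maximum powers are
\begin{align}
P_F&=\frac{\pi}{24}\big[(2-\sigma^2)T_h^2-2\sigma T_hT_c+T_c^2\big],\\
P_O&=\frac{\pi}{24}\big[T_h^2-2\sigma T_hT_c+T_c^2\big].
\end{align}
At rest, both equal $\frac{\pi}{24}(T_h-T_c)^2$. They increase strictly with $u$, towards $\frac{\pi}{24}(2T_h^2+T_c^2)$ and $\frac{\pi}{24}(T_h^2+T_c^2)$ respectively. Their difference is $\frac{\pi}{24}(1-\sigma^2)T_h^2$.

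The efficiency at maximum power is
\begin{equation}
\eta^{mp}=2-\frac{T_h^2-T_c^2}{T_h^2-\Theta^2/4}.
\label{emp}
\end{equation}
At rest it equals $2\eta_C/(4-\eta_C)$, where $\eta_C=1-T_c/T_h$. It increases strictly with $u$ in both classes, and
\begin{equation}
\eta^{mp}>\eta_C\quad\Longleftrightarrow\quad\Theta<2\sqrt{T_hT_c}.
\end{equation}
In class F, $\Theta$ falls from $T_h+T_c$ to $T_c$. The Carnot value is therefore crossed at exactly one velocity, for every temperature ratio. In class O, it is crossed if and only if $T_c/T_h>2-\sqrt3$.

When $\Theta<2T_c$, Eq.~(\ref{emp}) exceeds one. This means that the cold bath also supplies energy. There is no conflict with the second law, because baths in relative motion would not be in mutual equilibrium even at equal temperatures. The cost of sustaining the motion is a separate question; see Ref.~\cite{Tsuri} for such an accounting with moving slabs.

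\section{Effective Temperature}
\label{temperature}

For class F, Eq.~(\ref{region}) describes the sustainable currents completely. Define
\begin{equation}
T_{\rm eff}=\sigma(u)\,T .
\end{equation}
The constraint in Eq.~(\ref{region}) involves a bath only through $T_{\rm eff}$, and the current drawn from that bath is
\begin{equation}
q=\frac{\pi}{12}\big(T_{\rm eff}^2-T'^2\big)+\frac{\pi}{12}(1-\sigma^2)T^2 .
\end{equation}
Hence {\em a moving bath allows exactly the same sustainable currents as a bath at rest of temperature $T_{\rm eff}$, supplemented by a work source of power $\frac{\pi}{12}(1-\sigma^2)T^2$.}

This temperature is independent of frequency and of the other baths. For $u>0$ it satisfies
\[
\frac{\alpha}{\sinh\alpha}\,T<T_{\rm eff}<T .
\]
The lower bound follows by applying Jensen's inequality to $G_0$ in Eq.~(\ref{sigma}), since $\mathbb E\,e^{-y}=\alpha/\sinh\alpha$. It is the low-frequency temperature that appears in Refs.~\cite{Pap,MoAb,Pandit}.

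The work source can be used on its own. For $m=1$, Eq.~(\ref{pmax}) gives
\begin{equation}
P_F=\frac{\pi}{12}(1-\sigma^2)T^2=\frac{\pi(4\pi^2-15)}{6480}\,T^2u^4+O(u^6),\qquad P_O=0 .
\end{equation}
This is the optimal rate for the single-bath resource identified in Ref.~\cite{Shastri}. No linear oscillator engine with monopole coupling can draw sustained power from it.

These results also give a precise form to the negative conclusion of Ref.~\cite{Pap}. With both baths at rest, $\eta^{mp}<2/3$ for all $T_h>T_c$. With a moving hot bath, $\eta^{mp}$ exceeds one in class F as $u\to1$. A change of temperature alone therefore cannot reproduce the motion. The missing ingredient is the work source.

\section{Conclusions}
\label{conclusions}

We have found the maximum power and the efficiency at maximum power of QHEs with monopole coupling to moving scalar baths, for all temperatures and velocities. The motion leaves the incoming energy current fixed and lowers the incoming entropy current. A moving hot bath therefore always improves an optimal engine whose cold bath is at rest. The loss found for a single Otto cycle at high temperature comes from using only the low-frequency part of the spectrum.

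At rest, multi-stroke Otto cycles of oscillators reach the optimum. In motion they do not, because permuting modes cannot turn a non-Planckian spectrum into a Planckian one. Collective non-Gaussian operations recover the difference.

Two questions remain open. The first is whether the bounds can be approached at a fixed radius. The second is whether the monotonicity in the velocity persists for engines that also couple to higher multipoles or to the electromagnetic field.

\end{document}
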